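\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Rop}{Rop}

\title{Crossing number and periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\ge2$ we construct hyperbolic $m$-periodic knots of arbitrarily large crossing number $c$, all of whose $m$-periodic diagrams have at least a constant times $c^{3/2}$ crossings. A rope of unit thickness that realizes such a knot together with its symmetry has length at least a constant times $c^{5/4}$, which exceeds the ropelength by a polynomial factor. For period $2$ we show that $3/2$ is the exact exponent relating the two standard kinds of symmetric diagrams.
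\end{abstract}
\maketitle

\section{Overview}

\subsection{Statement of results}
Fix an integer $m\ge 2$. A link in $S^3=\R^3\cup\{\infty\}$ is \emph{$m$-periodic} if it can be placed so that it misses a line and is invariant under the rotation of order $m$ about that line. Projecting along the line gives an \emph{$m$-periodic diagram}. We write $c(K)$ for the crossing number of $K$, and $c_m(K)$ for the least number of crossings of an $m$-periodic diagram of $K$. The minimum is taken over all symmetries of order $m$. For $m=2$ one can also project to a plane containing the axis. The resulting diagrams are called \emph{transvergent}, and $c_t(K)$ will denote their least number of crossings.

Periodic diagrams are the main combinatorial tool for deciding which links are periodic. They underlie the polynomial congruences of Przytycki \cite{Przytycki}, the equivariant Khovanov homology of Politarczyk \cite{Politarczyk}, the periodicity criterion of Borodzik and Politarczyk \cite{BP}, and the localization theorem of Stoffregen and Zhang \cite{SZ}. These results give necessary conditions. When a knot passes them, the direct way to confirm the symmetry is to exhibit a periodic diagram. This raises a basic question: how large does that diagram have to be?

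For some invariants symmetry costs nothing. Edmonds \cite{Edmonds} proved that a periodic knot has an invariant Seifert surface of minimal genus, although the analogue for the four-genus fails \cite{BI}. Costa and Quach Hongler \cite{CQ} proved that a prime alternating knot of period $m\ge3$ has an alternating $m$-periodic diagram; see also Boyle \cite{Boyle}. In general $c_m$ and $c$ can differ: the torus knot $T(5,6)$ has period $5$ and crossing number $24$, as noted in \cite{JN}. For strong inversions Lamm \cite{Lamm} asked how far the equivariant crossing number can be from the ordinary one, and Lisca \cite{Lisca} recently found an infinite family in which the difference is one. We know of no earlier family in which $c_m/c$ is unbounded.

The question has a three-dimensional version. The \emph{ropelength} $\Rop(K)$ is the least length of a curve of type $K$ with thickness (reach) at least one. Let $\Rop_m(K)$ be the same minimum over $m$-periodic curves. Symmetric minimizers were studied by Cantarella, Ellis, Fu and Mastin \cite{CEFM}, whose computations suggest that the tightest $T(2,5)$ and $T(2,9)$ lose their rotational symmetries.

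Our main result says that in both settings symmetry can raise the order of growth.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are a constant $\varepsilon>0$ and infinitely many hyperbolic $m$-periodic knots $K$ such that
\begin{enumerate}
\item $c_m(K)\ge \varepsilon\, c(K)^{3/2}$;
\item $\Rop_m(K)\ge \varepsilon\, c(K)^{5/4}$.
\end{enumerate}
These knots are also $2$-periodic, and both inequalities hold with $c_t(K)$ in place of $c(K)$.
\end{theorem}

Diao, Ernst, Por and Ziegler \cite{DEPZ} proved that $\Rop(K)=O(c(K)\log^5c(K))$. Together with part (2) this gives the following.

\begin{corollary}
For every $m\ge 2$ and $\eta>0$ there are infinitely many hyperbolic $m$-periodic knots with $\Rop_m(K)\ge\Rop(K)^{5/4-\eta}$.
\end{corollary}

For $m=2$, the comparison with $c_t$ in part (1) is sharp.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that $c_2(L)\le C\,c_t(L)^{3/2}$ for every $2$-periodic link $L$. The exponent $3/2$ cannot be lowered, even for hyperbolic knots.
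\end{theorem}

We do not prove an upper bound for $c_m(K)$ in terms of $c(K)$ alone; see Section~\ref{sec:limits}.

The proof of Theorem~\ref{thm:main} studies spheres that meet the knot in few points. Bounding crossing numbers by means of small cuts is a classical method for graphs, due to Leighton \cite{Leighton} and based on the separator theorem of Lipton and Tarjan \cite{LT}. Such spheres were used to constrain knot diagrams in \cite{dMPSS}. Here the main task is to make a single hyperbolic knot remember a prescribed graph, so that each sphere with few punctures determines a small cut of the graph. We encode the vertices by Fox colorings and the edges by Milnor's triple linking numbers \cite{Milnor}.

The paper is organized as follows. Section~\ref{sec:example} introduces the graph. In Section~\ref{sec:knots} we construct the knots and relate spheres to cuts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. The facts that we quote from hyperbolic geometry are stated in Appendix~\ref{appendix}.

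\subsection{Example. A periodic graph}\label{sec:example}
Throughout the paper $M=4m$, and $k$ is an integer that is large compared with $m$. Constants implicit in $O(\cdot)$ may depend on $m$.

Let $\ol\Gamma$ be the graph with vertices $(i,j)$, where $1\le i\le k$ and $1\le j\le 2k$. Its edges join $(i,j)$ to $(i,j+1)$ and, if $j\le k$, also $(i,j)$ to $(i+1,j)$. Thus $\ol\Gamma$ is a $k\times k$ grid with $k$ paths hanging from one side. The $k^2$ vertices with $j>k$ are called \emph{terminals}. In the obvious plane drawing they all lie on the outer face.

Let $\Gamma$ consist of $M$ copies of $\ol\Gamma$, with vertices $(i,j,a)$ for $a\in\Z_M$, together with edges from $(i,j,a)$ to $(i,j,a+1)$ whenever $j>k$. The added edges form $k^2$ disjoint \emph{terminal cycles}. Every vertex of $\Gamma$ has degree at most $4$. The subgraph spanned by the vertices with first coordinate $i$ is connected, and we call it the $i$-th \emph{column}. For $j\le k$, the path through the vertices $(i,j,0)$ is the $j$-th \emph{row}.

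The following informal picture explains the exponent. Put the copies of $\ol\Gamma$ on $M$ pages of an open book, so that the terminal cycles are small circles around the binding. Closing the book gives a drawing with $O(k^2)$ crossings. Looking along the binding, one instead sees $k^2$ concentric circles. A circle in the middle separates many terminals from many others, so it should be crossed by about $k$ edges. This suggests $k^3$ crossings. We will prove that, for suitable knots, no symmetric position does better.

\section{Knots modelled on a graph}\label{sec:knots}

\subsection{Page diagrams}
Let $(r,\theta,z)$ be cylindrical coordinates and let $A$ be the $z$-axis together with $\infty$. Then $S^3\setminus A=\Pi\times S^1$, where $\Pi=\{(r,z)\colon r>0\}$. The next notion is a special case of the arrow diagrams of \cite{DM}.

\begin{definition}
A \emph{page diagram} $\cP$ is an oriented link diagram in $\Pi$ with finitely many signed points, called \emph{marks}, on edges that border the outer face. Its \emph{size} is the number of crossings plus the number of marks.
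\end{definition}

A page diagram describes a link in $\Pi\times S^1$. The link stays close to the page $\theta=0$, except that near each mark it goes once around $A$, in the direction given by the sign. Let $L_d(\cP)$ be its preimage in the $d$-fold cyclic cover of $S^3$ branched along $A$. This is a $d$-periodic link.

\begin{lemma}\label{lem:fold}
If $\cP$ has size $S$, then $L_M(\cP)$ has a transvergent diagram with $O(S)$ crossings.
\end{lemma}
\begin{proof}
Pull the marks through the outer face until they lie at distinct heights, and closer to the axis than the rest of $\cP$. Outside small balls centered on the axis, one for each mark, $L_M(\cP)$ consists of $M$ copies of $\cP$ near $M$ pages. By an isotopy of the coordinate $\theta$ that commutes with the rotation by $\pi$, move $M/2$ consecutive pages close to $\theta=0$ and the others close to $\theta=\pi$. The copies lie at different angles, so we may displace them slightly and symmetrically until they project to parallel copies of $\cP$ in the two halves of the plane $\theta\in\{0,\pi\}$. Each crossing of $\cP$ then gives $M^2/2$ crossings. Each small ball contains a tangle depending only on $M$ and on signs, so it contributes a bounded number of crossings.
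\end{proof}

\subsection{An alternating link}
We denote the axis in the quotient by $\ol A$. Draw $\ol\Gamma$ in $\Pi$ and join the terminals to $\ol A$ by disjoint arcs in the outer face. Thicken each vertex $v$ to a small disc $\Delta_v$ with boundary $\ol R_v$. The circles $\ol R_v$ and $\ol A$ form an unlink. Its group is free on generators $x_v$, dual to the discs $\Delta_v$, and $\mu$, dual to the half-plane opposite to $\Pi$. Consider the word
\begin{equation}\label{eq:word}
W=\mu\prod_{uv\text{ an edge}}[x_u,x_v]\prod_{v\text{ a terminal}}[x_v,\mu x_v\mu^{-1}]\prod_{v}(x_vx_v^{-1}),
\end{equation}
in which the factors following the initial $\mu$ may be taken in any order.

\begin{lemma}\label{lem:link}
There is a knot $\ol J$ with the following properties.
\begin{itemize}
\item[(a)] It represents $W$, for some order of the factors.
\item[(b)] It has a page diagram of size $O(k^2)$, whose part near each $\Delta_v$ has bounded complexity.
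\item[(c)] For each $v$ there is a ball $\beta_v$, missing $\ol A$ and all $\ol R_u$ with $u\ne v$, that meets $\ol J$ in a trefoil arc and $\ol R_v$ in one arc. Inside $\beta_v$ the circle $\ol R_v$ passes under $\ol J$ exactly once. In a non-constant $3$-coloring of the trefoil arc, the color at that place differs from the color of the ends.
\item[(d)] The link $\ol J\cup\ol A\cup\bigcup_v\ol R_v$ is hyperbolic.
\end{itemize}
\end{lemma}
\begin{proof}
We first draw the shadow of $\ol J$. It stays in $\Pi\setminus\bigcup\Delta_v$ except for short disjoint \emph{excursions}, one for each letter of $W$. For a letter $x_v^{\pm1}$ it enters $\Delta_v$ and leaves at once. For a letter $\mu^{\pm1}$ it crosses $\ol A$ and returns at once.

Let the shadow travel around a spanning tree of $\ol\Gamma$, and insert a detour for the initial $\mu$ and for each other factor. The letters of one factor belong to the ends of one edge, or to one vertex and possibly its arc to $\ol A$. So the detours can be chosen so that boundedly many strands run along each edge or arc and around each disc, any two of them crossing boundedly often. This gives $O(k^2)$ crossings.

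At the first excursion of each factor $x_vx_v^{-1}$, insert a small standard trefoil shadow, cut open along an edge $e$. Let the excursion start from another edge of the triangular face adjacent to $e$, and let no other strand meet the trefoil shadow.

The shadow of the whole link is connected, so we can make it alternating. At each excursion $\ol J$ then passes once over and once under the other component. Hence it pierces the corresponding disc once. The sign of the resulting letter is determined by the parity of the number of crossing passages that precede the excursion along $\ol J$. A half twist at the base of an excursion adds one passage before it and one after it, and so changes the sign of this letter alone. Adding such half twists where needed, we get (a). The excursions across $\ol A$ become marks, which gives (b). An excursion, with or without a half twist, accounts for an even number of passages, so each trefoil shadow becomes a trefoil. The three edges of a triangular face of the trefoil get three different colors, which gives (c).

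Suppose a simple closed curve meets the diagram in two points and has crossings on both sides. The two points lie on one component. It must be $\ol J$, because every crossing involves $\ol J$. The curve therefore divides the cyclic sequence of letters of $W$ into two intervals with no generator in common. But each commutator in \eqref{eq:word} has interlaced occurrences of its two generators. Since $\ol\Gamma$ is connected, $\ol A$ and all the $\ol R_v$ lie on one side. Replace the other side by an arc without crossings. This preserves alternation, (a) and (b). It also preserves (c): the three crossings of a trefoil are interlaced, so a deleted arc containing one of them would contain all three, and with them an excursion.

After finitely many such steps the diagram is connected, prime and alternating. It has more than two components, so (d) follows from Theorem~\ref{thm:menasco}.
\end{proof}

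\subsection{The knots}
Give the link complement in Lemma~\ref{lem:link}(d) the horocusps of Lemma~\ref{lem:cusps}. Let $\mu_v,\lambda_v$ be the meridian and longitude of $\ol R_v$. The slopes $\mu_v+3\lambda_v$ and $\mu_v+30\lambda_v$ differ by a vector of length at least $27$. We can therefore choose $N_v\in\{3,30\}$ so that $\mu_v+N_v\lambda_v$ is longer than $12$.

Surgery along these slopes amounts to $N_v$ full twists along each $\Delta_v$. It leaves $\ol A$ unchanged, and turns $\ol J$ into a knot with a page diagram $\cP$ of size $O(k^2)$. Define
\[K=K_k=L_M(\cP).\]
The exponent sum of $\mu$ in $W$ is one, so $K$ is a knot. Let $\sigma$ be a covering transformation of order $m$. By Lemma~\ref{lem:fold},
\begin{equation}\label{eq:small}
c(K)\le c_t(K)=O(k^2).
\end{equation}

From now on $u,v$ denote vertices of $\Gamma$. The circles $\ol R_v$ lift to an unlink $R$ with components $R_v$ indexed by these vertices, and $\ol J$ lifts to a knot $J$. The cores of the surgeries lift to an unlink $C$ with components $C_v$. We have identifications
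\[(S^3\setminus R,J)=(S^3\setminus C,K),\qquad X:=S^3\setminus(J\cup A\cup R)=S^3\setminus(K\cup A\cup C).\]
The manifold $X$ covers a hyperbolic manifold. On its lifted horocusps the meridians of $C$ are longer than $12$, and the meridian of $A$ has length at least $M\ge8$. By Theorem~\ref{thm:six}(b), the knot $K$ is hyperbolic.

The group $F=\pi_1(S^3\setminus C)$ is free, with one generator for each vertex of $\Gamma$. To read the word of $K$, rewrite $W^M$ in terms of the conjugates $\mu^ax_{(i,j)}\mu^{-a}$ and put $\mu^M=1$. The result is a product of commutators, one for each edge of $\Gamma$. If $e_v\in H_1(F)$ is the meridian of $C_v$, then
\begin{equation}\label{eq:milnor}
[K]=\sum_{uv\text{ an edge of }\Gamma}\pm\, e_u\wedge e_v\quad\text{in}\quad [F,F]/[F,[F,F]]=\Lambda^2H_1(F).
\end{equation}

Let $\cF$ be the local system on $S^3\setminus K$ with fiber $\F_3$ on which a meridian acts by $-1$, and put $H=H_1(S^3\setminus K;\cF)$.

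\begin{lemma}\label{lem:independent}
Each $C_v$ defines a class $c_v\in H$, up to sign. These classes are linearly independent.
\end{lemma}
\begin{proof}
The ball of Lemma~\ref{lem:link}(c) has a lift that meets $R_v$. Color the trefoil arc in this lift non-constantly and the rest of $J$ constantly. This gives a homomorphism
\[\varphi_v\colon\pi_1(S^3\setminus J)\to S_3=\F_3\rtimes\{\pm1\}\]
taking meridians to transpositions. Every $R_u$ has linking number zero with $J$, so it maps to an even permutation. For $u\neq v$ its image is a power of one transposition, hence trivial. The image of $R_v$ is a product of transpositions all but one of which are equal, so it is a $3$-cycle.

The twisting numbers are divisible by $3$, so the induced map on $\pi_1(X)$ kills the surgery slopes. It thus descends to $\pi_1(S^3\setminus K)$. The core $C_u$ is homotopic to the longitude of $R_u$. Hence $\cF$ is trivial along $C_u$, and $c_u$ is defined. The $\F_3$-coordinate of $\varphi_v$ is a cocycle with coefficients in $\cF$ that is non-zero on $c_v$ and vanishes on all other $c_u$.
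\end{proof}

\subsection{Spheres and cuts}
For a closed set $U\subset S^3$, let $U^c$ be the closure of its complement, and define
\[V(U)=\operatorname{Im}\bigl(H_1(U\setminus K;\cF)\to H\bigr),\qquad I(U)=\{v\colon c_v\in V(U)\}.\]
The set $I(U)$ increases with $U$, and $I(\sigma U)=\sigma I(U)$. Note that $\sigma$ preserves each terminal cycle. For a ball $B$ with boundary transverse to $K\cup A$, put $s(B)=|\partial B\cap(K\cup A)|$.

\begin{lemma}\label{lem:wall}
Suppose a $2$-complex $Y$, transverse to $K$, divides $S^3$ into balls $U_1,\ldots,U_l$. Then
\[|I(U_1^c)\cap\dots\cap I(U_l^c)|\le\dim H_1(Y\setminus K;\cF).\]
\end{lemma}
\begin{proof}
By excision, $H_1(S^3\setminus K,Y\setminus K;\cF)=\bigoplus_iH_1(S^3\setminus K,U_i^c\setminus K;\cF)$. A class that lies in every $V(U_i^c)$ maps to zero in this group, so it comes from $Y\setminus K$. Now apply Lemma~\ref{lem:independent}.
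\end{proof}

\begin{proposition}\label{prop:cut}
Let $B$ be a ball with $s(B)=s$. Then
\begin{itemize}
\item[(a)] at most $s$ vertices belong to both $I(B)$ and $I(B^c)$;
\item[(b)] at most $s$ vertices belong to neither;
\item[(c)] at most $33s$ edges of $\Gamma$ have exactly one end in $I(B)$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) is Lemma~\ref{lem:wall} for $Y=\partial B$.

For (b), consider all surfaces $\Sigma$ obtained from $\partial B$ by isotopies fixing $K\cup A$ and by surgeries along discs disjoint from $K\cup A$. Each is a union of spheres that meets $K\cup A$ in $s$ points. It divides $S^3$ into two parts $B'$ and $B''$, possibly disconnected, with
\begin{equation}\label{eq:sides}
V(B')\subset V(B),\qquad V(B'')\subset V(B^c).
\end{equation}
Indeed, a surgery makes one part smaller and attaches a $2$-handle to the other, and neither operation enlarges $V$.

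Choose $\Sigma$ transverse to $C$ with $|\Sigma\cap C|$ minimal. Subject to this, let as many components of $\Sigma$ as possible meet $K\cup A\cup C$. Then every component of $\Sigma\cap X$ is incompressible in $X$. Otherwise an innermost circle argument gives a compressing disc with interior disjoint from $\Sigma$, and surgery along it increases the number of punctured components.

Suppose a component of $\Sigma$ meets $C$ in $t_0>0$ points and $K\cup A$ in $s_0$ points. The number $t_0$ is even. If $s_0+t_0=2$, we have an incompressible annulus in $X$, which must be boundary parallel. The component then bounds a ball that misses $K\cup A$ and meets $C$ in an arc. Shrinking this ball to a small ball off $C$ reduces $|\Sigma\cap C|$, a contradiction. So the punctured component has negative Euler characteristic, and Theorem~\ref{thm:six}(a) gives
\[12t_0\le6(s_0+t_0-2).\]
Thus $t_0\le s_0$, and in total $|\Sigma\cap C|\le s$. Let $Z$ be the set of $v$ for which $C_v$ meets $\Sigma$. Divide the other vertices into $P=\{v\colon C_v\subset B'\}$ and $Q=\{v\colon C_v\subset B''\}$. Then $|Z|\le s$, while $P\subset I(B)$ and $Q\subset I(B^c)$ by \eqref{eq:sides}. This proves (b).

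For (c), let $T$ be the $P\times Q$ matrix of the coefficients of $e_u\wedge e_v$ in \eqref{eq:milnor}. We claim that $T$ has rank at most $s$. Let $C'$ be the sublink of $C$ indexed by $P\cup Q$. Passing from $C$ to $C'$ sets $e_v=0$ for $v\in Z$ and does not change $T$.

For $u\in P$, linking number with $C_u$ is represented by a map $f_u\colon B'\setminus C'\to S^1$. As $\Sigma$ consists of spheres, we may assume that $f_u$ sends $\Sigma$ to the base point. Define $g_v\colon B''\setminus C'\to S^1$ for $v\in Q$ in the same way. The map
\[f_u\cup g_v\colon S^3\setminus C'\to S^1\vee S^1\]
induces on $H_1$ the projection to the coordinates $e_u,e_v$. So it takes $[K]$ to $T_{uv}\in\Lambda^2\Z^2=\Z$. If $K$ misses $\Sigma$, this gives $T=0$. Otherwise $\Sigma$ cuts $K$ into at most $s$ arcs, which we number consecutively. The $p$-th arc goes $a_p(u)$ times around the first circle and $b_p(v)$ times around the second, and its image lies in just one of the circles. Therefore
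\[T_{uv}=\sum_{p<q}a_p(u)b_q(v),\]
which proves the claim.

Let $n$ be the number of edges between $P$ and $Q$. Choose one of them, discard all edges that touch it or touch a neighbor of one of its ends, and repeat. Degrees are at most $4$, so each step uses up at most $25$ edges. The chosen edges give a diagonal submatrix of $T$ with diagonal entries $\pm1$. Hence $n\le25s$.

An edge with exactly one end in $I(B)$ either joins $P$ to $Q$, or has an end in $Z\cup(I(B)\cap Q)$. By (a), the latter set has at most $2s$ elements. So there are at most $25s+8s$ such edges.
\end{proof}

Call a ball $B$ \emph{thin} if $s(B)\le k/200$. Call it \emph{large} if more than $5k/6$ columns are contained in $I(B)$, and \emph{small} if more than $5k/6$ columns are disjoint from $I(B)$.

\begin{corollary}\label{cor:dichotomy}
Every thin ball is either small or large. A ball disjoint from $K$ is small, and a ball containing $K$ in its interior is large.
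\end{corollary}
\begin{proof}
If $B$ is thin, fewer than $k/6$ edges have exactly one end in $I(B)$. So some row, and more than $5k/6$ columns, contain no such edge. The union of this row and these columns is connected. It is therefore contained in $I(B)$ or disjoint from it. In the last two cases $V(B)=0$ and $V(B)=H$, respectively.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Shells}
Let $B_0\subset\operatorname{int}B_1$ be $\sigma$-invariant balls, each meeting $A$ in one arc. A \emph{section} of the shell $B_1\setminus\operatorname{int}B_0$ is a rectangle $D$ in the shell, transverse to $K$, with the following properties. Its sides are the two arcs of $A$ in the shell and one arc in each boundary sphere, and its $m$ images under the powers of $\sigma$ divide the shell into $m$ balls, which $\sigma$ permutes cyclically.

\begin{proposition}\label{prop:shell}
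Suppose $B_0$ and $B_1$ are thin, $B_0$ is small and $B_1$ is large. Then every section $D$ meets $K$ in at least $k^2/(60m)$ points.
\end{proposition}
\begin{proof}
Put $d=|D\cap K|$, and let $U,\sigma U,\dots,\sigma^{m-1}U$ be the balls in the shell. Removing a narrow collar from $U$ makes it disjoint from $A$ and changes neither $I(U)$ nor $I(U^c)$. So the conclusions of Proposition~\ref{prop:cut} hold for $U$ with $s=2d+k/100$.

A terminal cycle contained in $I(U)$ is also contained in $\sigma I(U)\subset I(U^c)$. By Proposition~\ref{prop:cut}(a) there are at most $s$ such cycles. By Proposition~\ref{prop:cut}(c), at most $33s$ other terminal cycles meet $I(U)$. The remaining terminal cycles miss $I(\sigma^aU)$ for all $a$, because they are $\sigma$-invariant.

More than $2k/3$ columns are contained in $I(B_1)$ and disjoint from $I(B_0)$, and each column has $k$ terminal cycles. Hence at least $2k^2/3-34s$ vertices lie in $I(B_1)$, but not in $I(B_0)$ or in any $I(\sigma^aU)$. By Proposition~\ref{prop:cut}(b), all but at most $k/200+ms$ of them belong to
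\begin{equation}\label{eq:meet}
I(B_1)\cap I(B_0^c)\cap\bigcap_aI\bigl((\sigma^aU)^c\bigr).
\end{equation}

Let $Y$ be the union of $\partial B_0$, $\partial B_1$ and the rectangles $\sigma^aD$. It divides $S^3$ into the balls $B_1^c$, $B_0$ and $\sigma^aU$. Its $1$-skeleton has $4$ vertices and $2m+2$ edges, and its $2$-cells have at most $md+k/100$ punctures in total. So $\pi_1(Y\setminus K)$ is generated by at most $md+k/100+2m$ elements. By Lemma~\ref{lem:wall}, this number bounds the size of \eqref{eq:meet}. We obtain
\[\frac23k^2\le(34+m)s+\frac k{200}+md+\frac k{100}+2m\le 37md+mk.\]
As $k$ is large, $d\ge k^2/(60m)$.
\end{proof}

By Theorem~\ref{thm:unique}, every $m$-periodic position of $K$ is equivariantly homeomorphic to the one we constructed. Corollary~\ref{cor:dichotomy} and Proposition~\ref{prop:shell} therefore apply to all such positions.

\subsection{Periodic diagrams}
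Take an $m$-periodic diagram of $K$ with $N$ crossings. Its quotient is a diagram in $\R^2\setminus\{0\}$ with $N/m$ crossings. Define the \emph{level} of a face of the quotient diagram to be the least number of edges crossed by a path from the origin to that face. Let $w$ be the level of the unbounded face, and let $\alpha$ be a simple path from the origin to infinity that crosses $w$ edges.

For $1\le j\le w$ let $\Omega_j$ be a narrow regular neighborhood of the union of the closed faces of level less than $j$. Choose these so that $\Omega_j\subset\operatorname{int}\Omega_{j+1}$. The boundary $\partial\Omega_j$ meets the diagram only near crossings. Consider a crossing whose four faces have least level $i$. For $j\le i$ it lies outside $\Omega_j$. For $j\ge i+2$ its four edges lie inside $\Omega_j$. For $j=i+1$ at most two of its edges leave $\Omega_j$. So all the $\partial\Omega_j$ together meet the quotient diagram in at most $2N/m$ points.

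The level increases by one each time $\alpha$ crosses an edge. Hence $\alpha$ meets $\partial\Omega_j$ exactly once, just after its $j$-th edge. The component of $\partial\Omega_j$ through that point encloses the origin, so its preimage is an invariant circle $\gamma_j$. The circles $\gamma_1,\dots,\gamma_w$ are nested, and they meet the periodic diagram in at most $2N$ points in total. Add a very small circle $\gamma_0$ and a very large circle $\gamma_{w+1}$.

Let $B_j$ be the product of the disc bounded by $\gamma_j$ with a vertical interval. Take the intervals strictly increasing and long enough to contain all heights of $K$. Then $B_0$ is thin and small, and $B_{w+1}$ is thin and large. If $B_j$ is not thin, then $\gamma_j$ meets the diagram in more than $k/200-2\ge k/400$ points. This happens for at most $800N/k$ indices.

Let $B_i$ be the last ball that is thin and small, and let $B_j$ be the next thin ball. By Corollary~\ref{cor:dichotomy} the ball $B_j$ is large, and $j-i\le800N/k+1$. The part of the shell $B_j\setminus\operatorname{int}B_i$ lying over a lift of $\alpha$ is a section. It meets $K$ in at most $j-i$ points. Proposition~\ref{prop:shell} now gives
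\begin{equation}\label{eq:large}
N\ge\frac{k}{800}\left(\frac{k^2}{60m}-1\right).
\end{equation}
Together with \eqref{eq:small} this proves part (1), with either $c$ or $c_t$. It also shows that the knots $K_k$ represent infinitely many knot types.

\subsection{Ropelength}
Now let $K$ be realized by a curve of length $\ell$ and thickness at least one, periodic about the $z$-axis. Such a curve is $C^1$, so it is transverse to almost all horizontal planes and to almost all half-planes bounded by the axis. For $h\in\R$ put
\[B_h=\{r\le T_h,\ -T_h\le z\le h\},\]
where $T_h$ is very large and strictly increasing in $h$. We only need $h$ in a bounded interval that contains all heights of $K$ in its interior.

The integral over $h$ of the number of points of $K$ at height $h$ is at most $\ell$. So $B_h$ is thin outside a set of measure at most $400\ell/k$. The ball $B_h$ is small when $h$ is below $K$, and large when $h$ is above $K$. By Corollary~\ref{cor:dichotomy} there are thin balls $B_h\subset B_{h'}$, the first small and the second large, with $h'-h\le400\ell/k+1$.

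Let $K'$ be the part of $K$ between the heights $h$ and $h'$. Almost every half-plane $\theta=\mathrm{const}$ meets the shell in a section. Integrating Proposition~\ref{prop:shell} over $\theta$, we get
\begin{equation}\label{eq:angle}
\frac{k^2}{10m}\le\int_{K'}|d\theta|\le\int_{K'}\frac{ds}{r}.
\end{equation}

By symmetry, a point of the axis has at least two nearest points on $K$. Hence $r\ge1$ on $K$. Let $\lambda(t)$ be the length of the part of $K'$ with $r\le t$, and put $b=h'-h+2$. The open unit normal discs along this part are disjoint and sweep out the volume $\pi\lambda(t)$. They lie in a cylinder of radius $t+1$ and height $b$. Therefore $\lambda(t)\le\min(4bt^2,\ell)$ for all $t>0$, and
\[\int_{K'}\frac{ds}{r}=\int_0^\infty\frac{\lambda(t)}{t^2}\,dt\le4\sqrt{b\ell}.\]
With \eqref{eq:angle} this gives $k^4\le1600m^2\,\ell\,(400\ell/k+3)$. So $\ell$ is at least a positive constant, depending only on $m$, times $k^{5/2}$. By \eqref{eq:small} this proves part (2) and completes the proof of Theorem~\ref{thm:main}.\qed

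\section{Theorem~\ref{thm:main} and upper bounds}\label{sec:upper}

\subsection{Periodic links with a page diagram}

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that, for every page diagram $\cP$ of size $S$ and every $d\ge2$, the link $L_d(\cP)$ has a $d$-periodic diagram with at most $Cd\,S^{3/2}$ crossings.
\end{proposition}
\begin{proof}
Let $\cP$ have $n$ marks. Enclose $\cP$ in a disc $\Delta_0$, and join the marks to $\partial\Delta_0$ by disjoint arcs in the outer face. We call these arcs \emph{tails}, and their ends on $\partial\Delta_0$ \emph{feet}. We will cut $\Delta_0$ repeatedly along chords that miss the tails. For a piece $\Delta$, let $n_\Delta$ be its number of marks and $S_\Delta$ its number of marks and crossings. For a curve $\gamma$, write $|\gamma|=|\gamma\cap\cP|$.

\smallskip
\emph{Step 1. If $n_\Delta\ge2$, there is a chord $\gamma_\Delta$ of $\Delta$, missing the tails, with $|\gamma_\Delta|\le4\sqrt{S_\Delta}$ and with at most $\frac67n_\Delta$ marks on each side.}

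If $n_\Delta\le3$, go around one tail. Otherwise divide $\partial\Delta$ into consecutive arcs $J_1,\dots,J_4$, each containing at least $\lfloor n_\Delta/4\rfloor\ge n_\Delta/7$ feet. Regard the diagram and the tails in $\Delta$ as a plane graph with $S_\Delta$ interior vertices. Let $a$ be the least number of edges crossed by a chord from $J_1$ to $J_3$, and define $b$ in the same way for $J_2$ and $J_4$.

By Menger's theorem there are $a$ edge-disjoint paths from $J_2$ to $J_4$, and $b$ edge-disjoint paths from $J_1$ to $J_3$. Two paths from different families share an interior vertex, and a vertex lies on at most two paths of each family. Hence $ab\le4S_\Delta$, and one of the two chords crosses at most $2\sqrt{S_\Delta}$ edges. Wherever it crosses a tail, push it around the mark. This at most doubles the number of intersections and gives $\gamma_\Delta$.

We keep cutting until each piece has one mark.

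\smallskip
\emph{Step 2. Nested sets.} In each piece $\Delta$ we construct contractible compact polyhedra $E_1\subset\dots\subset E_{n_\Delta}$. The set $E_1$ will be a tail, and its foot will be the only point of any $E_j$ on $\partial\Delta$. The set $E_j$ will contain exactly $j$ marks, the newest one being the tip of a free arc.

If $n_\Delta=1$, take the tail. Otherwise let $\gamma_\Delta$ cut $\Delta$ into $\Delta'$ and $\Delta''$, with sequences $E'_j$ and $E''_j$. Let $\tau$ be an arc of $\partial\Delta''\cap\partial\Delta$ from an end of $\gamma_\Delta$ to the foot of $E''_1$. The sequence for $\Delta$ consists of the sets $E'_j$, followed by the sets $\Delta'\cup\tau\cup E''_j$. The latter are pushed slightly off $\partial\Delta$, except at the foot of $E'_1$.

Let $\Phi(\Delta)$ be the total number of points in which the boundaries of narrow neighborhoods of the $E_j$ meet $\cP$. Then $\Phi(\Delta)=2$ if $n_\Delta=1$, and otherwise
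\[\Phi(\Delta)\le\Phi(\Delta')+\Phi(\Delta'')+2n_\Delta\bigl(|\partial\Delta'|+|\partial\Delta''|\bigr).\]
We have $|\partial\Delta_0|=0$. A point of $\gamma_\Delta\cap\cP$ lies on the boundary of at most two pieces in each later generation, and the number of marks drops by a factor of at least $7/6$ per generation. Hence
\[\Phi(\Delta_0)\le2n+28\sum_\Delta n_\Delta|\gamma_\Delta|\le2n+112\sum_\Delta n_\Delta\sqrt{S_\Delta}.\]
In the $i$-th generation $\sum n_\Delta^2\le(6/7)^in^2$ and $\sum S_\Delta\le S$. By the Cauchy--Schwarz inequality, that generation contributes at most $(6/7)^{i/2}n\sqrt S$ to the last sum. So $\Phi(\Delta_0)$ is at most an absolute constant times $S^{3/2}$.

\smallskip
\emph{Step 3. The diagram.} Increasing narrow neighborhoods of the sets $E_j\subset\Delta_0$ are bounded by $n$ disjoint parallel chords. The $j$-th chord crosses the edge of the $j$-th mark next to that mark, so we may slide the mark onto the chord. After an isotopy of $\Pi$, the chords lie on vertical lines $r=r_j$, and $\cP$ meets these lines only in the chords.

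Place the diagram near the surface $\theta=\delta z$, for a small $\delta>0$, and project along the $z$-axis. We see one copy of $\cP$ and, for each mark, an arc that goes around the origin at radius close to $r_j$. This arc crosses the copy of $\cP$ only at the other points of $\cP$ on the $j$-th chord. The projection therefore has at most $S+\Phi(\Delta_0)$ crossings. Its $d$-fold cover is the required diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The link $L$ misses the axis, so a transvergent diagram of $L$ meets the axis only in crossings, whose two strands are exchanged by the symmetry. Keep the half of the diagram on one side of the axis. At each crossing on the axis, join the two loose ends by an arc carrying a mark of the appropriate sign. This gives a page diagram $\cP$ with $L_2(\cP)=L$, whose size is at most the original number of crossings. Proposition~\ref{prop:upper} gives the inequality, and Theorem~\ref{thm:main} with $m=2$ shows that the exponent is optimal.
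\end{proof}

\subsection{Limitations}\label{sec:limits}
For the knots $K_k$ the orders of growth are determined exactly. The Wirtinger presentation and Lemma~\ref{lem:independent} give $c(K_k)\ge\dim H\ge2Mk^2$, so $c(K_k)$ has order $k^2$ by \eqref{eq:small}. An $M$-periodic diagram is $m$-periodic, so $c_m(K_k)$ has order $k^3$ by \eqref{eq:large} and Proposition~\ref{prop:upper}.

Proposition~\ref{prop:upper} also shows that folding a page diagram, as in Lemma~\ref{lem:fold}, cannot establish an exponent larger than $3/2$. It says nothing about a knot that is only known to have a small asymmetric diagram. We leave open whether $c_m(K)=O(c(K)^{3/2})$ for all $m$-periodic knots, and whether the exponent $5/4$ for ropelength is optimal.

\appendix
\section{Review of hyperbolic geometry}\label{appendix}

A diagram is \emph{prime} if no simple closed curve that meets it transversely in two points has crossings on both sides. Hyperbolic manifolds are complete, orientable and of finite volume.

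\begin{theorem}[Menasco \cite{Menasco}]\label{thm:menasco}
A link with a connected prime alternating diagram is either hyperbolic or a torus link $T(2,q)$.
\end{theorem}

The next lemma is a standard consequence of Shimizu's inequality: in a discrete group, two parabolic elements that preserve tangent horoballs have translation lengths, measured on the two horospheres, with product at least one.

\begin{lemma}\label{lem:cusps}
At each cusp of a hyperbolic $3$-manifold take the open horocusp whose shortest slope has length one. These horocusps are embedded and pairwise disjoint.
\end{lemma}

\begin{theorem}[Agol \cite{Agol}, Lackenby \cite{Lackenby}; see also {\cite[Chapter 8]{Purcell}}]\label{thm:six}
Let $X$ be a hyperbolic $3$-manifold with disjoint embedded horocusps.
\begin{itemize}
\item[(a)] If $\Sigma$ is a connected, orientable, properly embedded incompressible surface with $\chi(\Sigma)<0$, then the lengths of the slopes at its punctures add up to at most $6|\chi(\Sigma)|$.
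\item[(b)] Filling some, but not all, of the cusps along slopes longer than $6$ gives a hyperbolic manifold.
\end{itemize}
\end{theorem}

In (a) the surface is automatically boundary incompressible, because the boundary of $X$ consists of tori. Part (b) incorporates Thurston's hyperbolization of Haken manifolds. The last fact is also well known.

\begin{theorem}\label{thm:unique}
Any two periods of order $m$ of a hyperbolic knot $K$ generate groups that are conjugate by a homeomorphism of $(S^3,K)$.
\end{theorem}
\begin{proof}
By the orbifold theorem \cite{BoileauPorti} and Mostow rigidity, both groups are conjugate to groups of isometries of $S^3\setminus K$. The isometries that preserve the orientations of $S^3$ and of $K$ form a finite group acting on the pair. By the Smith conjecture this group acts freely on $K$. It is therefore cyclic, and has only one subgroup of order $m$.
\end{proof}

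\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{BoileauPorti} M.~Boileau and J.~Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem{BP} M.~Borodzik and W.~Politarczyk, \emph{Khovanov homology and periodic links}, arXiv:1704.07316.

\bibitem{Boyle} K.~Boyle, \emph{Odd order group actions on alternating knots}, arXiv:1906.04308.

\bibitem{BI} K.~Boyle and A.~Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, arXiv:2101.05413.

\bibitem{CEFM} J.~Cantarella, J.~Ellis, J.~H.~G.~Fu and M.~Mastin, \emph{Symmetric criticality for tight knots}, arXiv:1208.3879.

\bibitem{CQ} A.~F.~Costa and C.~V.~Quach Hongler, \emph{Periodic projections of alternating knots}, arXiv:1905.13718.

\bibitem{DM} M.~Dabkowski and M.~Mroczkowski, \emph{KBSM of the product of a disk with two holes and $S^1$}, Topology Appl. \textbf{156} (2009), 1831--1849.

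\bibitem{dMPSS} A.~de Mesmay, J.~Purcell, S.~Schleimer and E.~Sedgwick, \emph{On the tree-width of knot diagrams}, J. Comput. Geom. \textbf{10} (2019), 164--180.

\bibitem{DEPZ} Y.~Diao, C.~Ernst, A.~Por and U.~Ziegler, \emph{The ropelengths of knots are almost linear in terms of their crossing numbers}, J. Knot Theory Ramifications \textbf{28} (2019); arXiv:0912.3282.

\bibitem{Edmonds} A.~Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. \textbf{18} (1984), 109--113.

\bibitem{JN} S.~Jabuka and S.~Naik, \emph{Periodic knots and Heegaard Floer correction terms}, J. Eur. Math. Soc. \textbf{18} (2016), 1651--1674.

\bibitem{Lackenby} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{Lamm} C.~Lamm, \emph{Symmetric diagrams for all strongly invertible knots up to 10 crossings}, arXiv:2210.13198.

\bibitem{Leighton} F.~T.~Leighton, \emph{New lower bound techniques for VLSI}, Math. Systems Theory \textbf{17} (1984), 47--70.

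\bibitem{LT} R.~Lipton and R.~Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

\bibitem{Lisca} P.~Lisca, \emph{On alternating transvergent diagrams}, arXiv:2612.38917.

\bibitem{Menasco} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Milnor} J.~Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.

\bibitem{Politarczyk} W.~Politarczyk, \emph{Equivariant Khovanov homology of periodic links}, Michigan Math. J. \textbf{68} (2019), 859--889.

\bibitem{Przytycki} J.~Przytycki, \emph{On Murasugi's and Traczyk's criteria for periodic links}, Math. Ann. \textbf{283} (1989), 465--478.

\bibitem{Purcell} J.~Purcell, \emph{Hyperbolic knot theory}, Graduate Studies in Mathematics 209, Amer. Math. Soc., 2020.

\bibitem{SZ} M.~Stoffregen and M.~Zhang, \emph{Localization in Khovanov homology}, arXiv:1810.04769.

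\end{thebibliography}
\end{document}
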